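\documentclass[a4paper]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\FAM}{\mathfrak{F}}
\let\geq\geqslant
\let\leq\leqslant

\title{A Short Proof of the Generalized Convex Kakeya Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  How small can the area of a convex region be if every member of a
  given family of line segments can be translated into it?  Ahn, Bae,
  Cheong, Gudmundsson, Tokuyama, and Vigneron showed that the minimum
  is attained by a triangle.  Their proof builds on a theorem of Ohmann
  and Chakerian about sets with a prescribed width function.  We give
  a short, self-contained proof that replaces a convex region by a
  triangle in a single step, using only affine coordinates and the
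  intermediate value theorem.  It also shows that the new triangle
  needs at most twice the area of a largest triangle inscribed in the
  region.
\end{abstract}

\section{Introduction}

Let $\FAM$ be a family of line segments in the plane, finite or
infinite.  A set is a \emph{translation cover} for~$\FAM$ if it
contains a translate of each member of~$\FAM$.  We look for a convex
translation cover of least area.

The classical instance is the family of all unit segments, which goes
back to Kakeya's needle problem~\cite{kakeya}.  P\'al~\cite{pal} proved
that the best convex cover is then the equilateral triangle of height
one.  Without convexity the area can be arbitrarily small, as
Besicovitch~\cite{besicovitch} discovered.  Ahn et al.~\cite{ahn}
showed that triangles suffice for every family of segments.  In the
statement below we allow degenerate triangles, and we make explicit the
assumption that the lengths are bounded, without which no triangle is a
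cover.

\begin{theorem}[Ahn et al.~\cite{ahn}]
  \label{thm:main}
  If $\FAM$ is a family of line segments of bounded length in the plane
  and $P$ is a convex translation cover for~$\FAM$, then some triangle
  of area at most that of~$P$ is a translation cover for~$\FAM$.
\end{theorem}

The proof in~\cite{ahn} has three stages.  A theorem of
Ohmann~\cite{ohmann} and Chakerian~\cite{chakerian} first replaces $P$
by a relative Reuleaux triangle with the same widths and no larger
area.  This is a substantial result, which includes the
Blaschke--Lebesgue theorem and which Chakerian proves by means of mixed
areas.  Next, the three arcs of this figure are straightened one at a
time, and one checks that the area does not grow and that no width
shrinks.  Finally, an argument with supporting lines turns the
comparison of widths into containment of segments.

The same minimization problem can be phrased as P\'al's problem in a
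normed plane.  In that setting, Averkov~\cite{averkov} showed that the
convex bodies of given thickness and least area are triangles or
quadrilaterals.  For recent work on translation covers of other
families, see Balitskiy, Mitrofanov, and Polyanskii~\cite{bmp}.

In this paper, we prove Theorem~\ref{thm:main} directly, with no
Reuleaux triangles, mixed areas, or deformations.  We compare $P$ with
a largest triangle~$\Delta$ contained in it.  If $P$ has at least twice
the area of~$\Delta$, then any triangle whose three heights equal the
corresponding widths of~$P$ will do.  Otherwise we write down a
suitable triangle in the barycentric coordinates of~$\Delta$.

Two ingredients are known, and we include their short proofs.  The
continuity argument in Lemma~\ref{lem:twice} is the classical way to
inscribe an affine-regular hexagon in the unit circle of a
norm~\cite{thompson}; the dual, circumscribed hexagons are the basis of
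the algorithm in~\cite{ahn}.  Inequality~\eqref{eq:caps}, obtained by
erecting a triangle on each side of~$\Delta$, is a standard estimate;
see for instance Bartha et al.~\cite[Section~3]{bartha}.  What appears
to be new is the two upper bounds on the area of a cover and the fact
that together they settle all cases.

\section{Preliminaries}

As in~\cite{ahn}, a compact convex set~$P$ in the plane is called an
\emph{oval}, and its area is written~$|P|$.  We measure the
\emph{width} of~$P$ with respect to an affine function~$f$ by
\[
  w(f) = \max_P f - \min_P f .
\]
Clearly $w(f+g) \leq w(f)+w(g)$ and $w(\lambda f) = |\lambda|\,w(f)$,
and adding a constant to~$f$ does not change~$w(f)$.  If $P$ has
interior points, then $w$ is a norm on the two-dimensional space of
linear functions.

Two affine functions $f,g$ are \emph{coordinates} if $(f,g)$ maps the
plane bijectively onto~$\mathbb{R}^2$.  Ratios of areas can be computed
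in any coordinates.  We say that a triangle \emph{replaces}~$P$ if it
contains a translate of every segment contained in~$P$.  Three widths
are enough to guarantee this:

\begin{lemma}
  \label{lem:three}
  Let $P$ be an oval, and let $f,g$ be coordinates such that $w(f)$,
  $w(g)$, and $w(f+g)$ are at most~$\mu$.  Then the triangle
  $T = \{f \geq 0,\; g \geq 0,\; f+g \leq \mu\}$ replaces~$P$.
\end{lemma}
\begin{proof}
  Take a segment in~$P$, and translate it so that $f$ and~$g$ both have
  minimum zero on it.  In the coordinates~$(f,g)$, its endpoints are
  now either $(0,0)$ and~$(u,v)$, or $(u,0)$ and~$(0,v)$, where
  $u,v \geq 0$.  In the first case $u+v \leq w(f+g) \leq \mu$.  In the
  second case $u \leq w(f) \leq \mu$ and $v \leq w(g) \leq \mu$.  Either
  way, both endpoints lie in~$T$.
\end{proof}

\section{Minimum area from a largest inscribed triangle}

This section proves Theorem~\ref{thm:main}, by way of the following
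slightly stronger statement.

\begin{theorem}
  \label{thm:replace}
  Let $P$ be an oval with interior points, and let $\Delta$ be a
  triangle of largest area contained in~$P$.  Then $P$ is replaced by a
  triangle~$T$ with $|T| \leq \min\{|P|,\, 2|\Delta|\}$.
\end{theorem}

We fix such a $P$ and~$\Delta$; the triangle exists by compactness.
Lemma~\ref{lem:twice} proves the theorem when $|P| \geq 2|\Delta|$, and
Lemma~\ref{lem:thin} proves it when $|P| \leq 2|\Delta|$.

\begin{figure}[tb]
  \centering
  \begin{tikzpicture}[scale=3.2,font=\small]
    \draw[dashed] (0,0) rectangle (1,1);
    \draw (0.6,0)--(1,0)--(1,0.6)--(0.6,1)--(0,1)--(0,0.6)--cycle;
    \filldraw[fill=black!15] (0,0.85)--(0.75,0)--(0.82,0.78)--cycle;
    \node[left] at (0,0.85) {$(0,r)$};
    \node[below] at (0.75,0) {$(t,0)$};
    \node at (0.89,0.87) {$(p,q)$};
    \node[below left] at (0,0) {$(0,0)$};
    \node at (-0.45,1.05) {(a)};
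  \end{tikzpicture}
  \hspace{1.5cm}
  \begin{tikzpicture}[scale=1.2,font=\small]
    \draw[dashed] (3,1.6)--(-1,1.6)--(1,-1.6)--cycle;
    \draw (0,0)--(0.95,-0.24)--(2,0)--(1.9,1.12)--(1,1.6)
      --(0.15,1.04)--cycle;
    \filldraw[fill=black!15] (0,0)--(2,0)--(1,1.6)--cycle;
    \node[below left] at (0,0) {$A$};
    \node[below right] at (2,0) {$B$};
    \node[above] at (1,1.6) {$C$};
    \node[right] at (1.9,1.12) {$A'$};
    \node[left] at (0.15,1.04) {$B'$};
    \node[below] at (0.95,-0.24) {$C'$};
    \node at (1,0.55) {$\Delta$};
    \node at (-1.4,1.85) {(b)};
  \end{tikzpicture}
  \caption{(a) In Lemma~\ref{lem:twice}, $P$ touches all sides of the
    hexagon, and three of the contact points span a large triangle.
    (b) In Lemma~\ref{lem:thin}, $P$ lies in the dashed triangle
    $x,y,z \leq 1$ and contains the four solid triangles.}
  \label{fig:proof}
\end{figure}

\begin{lemma}
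  \label{lem:twice}
  There is a triangle~$T$ that replaces~$P$ and has
  $|T| \leq 2|\Delta|$.
\end{lemma}
\begin{proof}
  Choose a linear function~$f$ with $w(f)=1$.  As $g$ moves from $f$
  to~$-f$ along the unit circle of the norm~$w$, the value $w(f+g)$
  changes continuously from $2$ to~$0$.  So there is a $g \neq \pm f$
  with
  \[
    w(f) = w(g) = w(f+g) = 1 .
  \]
  Then $f,g$ are coordinates.  After adding constants, both have
  range~$[0,1]$ on~$P$, and $f+g$ has range $[m,1+m]$ for some~$m$.
  Passing from $f,g$ to $1-f,\,1-g$ changes $m$ into~$1-m$, so we may
  assume $m \geq 1/2$.

  In these coordinates $P$ contains points $(0,r)$, $(t,0)$,
  and~$(p,q)$ with $p+q = 1+m$; see Figure~\ref{fig:proof}(a).  The
  three ranges show that $r$, $t$, $p$, and~$q$ all lie in~$[m,1]$.
  Exchanging $f$ and~$g$ if necessary, we have $r \geq t$.  Twice the
  signed area of the triangle spanned by the three points is
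  \[
    pr + qt - rt \;=\; m + (p-m)(r-t) + (t-m)(1-r)
    \;\geq\; m \;\geq\; \tfrac12 ,
  \]
  where the identity follows by substituting $q = 1+m-p$.  Hence
  $\Delta$ has area at least~$1/4$ in these coordinates.  The triangle
  of Lemma~\ref{lem:three} with $\mu=1$ has area~$1/2$ and
  replaces~$P$.
\end{proof}

\begin{lemma}
  \label{lem:thin}
  If $|P| \leq 2|\Delta|$, then there is a triangle~$T$ that
  replaces~$P$ and has $|T| \leq |P|$.
\end{lemma}
\begin{proof}
  Let $x,y,z$ be the barycentric coordinates belonging to the vertices
  $A,B,C$ of~$\Delta$, so that $x+y+z=1$.  Put $a=w(x)$, $b=w(y)$, and
  $c=w(z)$, and label the vertices so that $a,b \geq c$.  Since
  $\Delta \subset P$, we have $c \geq 1$.

  We first bound $|P|$ from below.  A point of~$P$ with $x>1$ would
  span with~$BC$ a triangle larger than~$\Delta$.  So the maximum
  of~$x$ on~$P$ is~$1$, and the same holds for $y$ and~$z$.  Let
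  $A' \in P$ be a point where $x$ takes its minimum $1-a \leq 0$.
  At~$A'$ we have $y = (1-z)-x \geq 0$, and likewise $z \geq 0$.  Thus
  the triangle $A'BC$, of area $(a-1)|\Delta|$, lies in the region
  $\{x \leq 0,\; y \geq 0,\; z \geq 0\}$.  Define $B'$ and~$C'$ in the
  same way, as in Figure~\ref{fig:proof}(b).  The triangles $\Delta$,
  $A'BC$, $AB'C$, and $ABC'$ lie in~$P$, and the signs of $x,y,z$ show
  that their interiors are disjoint.  Therefore
  \begin{equation}
    \label{eq:caps}
    |P| \geq (a+b+c-2)\,|\Delta| .
  \end{equation}
  Our hypothesis now gives $a+b+c \leq 4$, so the number $\mu = a+b-c$
  satisfies $1 \leq \mu \leq 4-2c \leq 2$.

  Next we construct~$T$.  Let
  \[
    f = x - \frac{b-c}{c}\,z , \qquad
    g = y - \frac{a-c}{c}\,z , \qquad\text{so that}\qquad
    f+g = 1 - \frac{\mu}{c}\,z .
  \]
  These functions determine $z$, and then $x$ and~$y$, so they are
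  coordinates.  Moreover,
  \[
    w(f) \leq a+(b-c) = \mu , \qquad
    w(g) \leq b+(a-c) = \mu , \qquad
    w(f+g) = \mu .
  \]
  So the triangle~$T$ of Lemma~\ref{lem:three} replaces~$P$.  In the
  coordinates~$(f,g)$ we have $A=(1,0)$ and $B=(0,1)$, while $C$ lies
  on the line $f+g = 1-\mu/c$.  Thus $\Delta$ has area $\mu/(2c)$ in
  these coordinates, and $T$ has area~$\mu^2/2$.  Using $\mu \leq 2$
  and~\eqref{eq:caps}, we get
  \[
    \frac{|T|}{|\Delta|} \;=\; \mu c \;=\; \mu + \mu(c-1)
    \;\leq\; \mu + 2(c-1) \;=\; a+b+c-2
    \;\leq\; \frac{|P|}{|\Delta|} . \qedhere
  \]
\end{proof}

It remains to deduce Theorem~\ref{thm:main}.  Let $P$ be any convex
translation cover for~$\FAM$.  If its area is infinite, any
sufficiently large triangle will do.  If $P$ lies on a line, a
sufficiently long segment of that line will do.  Otherwise $P$ has
interior points and finite area, so it is bounded, and its closure is
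an oval of the same area.  The triangle that
Theorem~\ref{thm:replace} provides for this oval contains a translate
of every segment in~$P$, and hence of every member of~$\FAM$.  This
completes the proof.

\section{Conclusions}

Theorem~\ref{thm:main} reduces the search for a smallest convex cover
to triangles, and among triangles the minimum is attained.  This is
clear if all segments in~$\FAM$ are parallel.  Otherwise, note that
every non-degenerate triangle is a translate of
$\{f \geq 0,\; g \geq 0,\; f+g \leq 1\}$ for some linear functions
$f,g$, and has area $1/(2|\det(f,g)|)$.  By Lemma~\ref{lem:three},
applied to each segment, it is a cover exactly when $f$, $g$, and $f+g$
vary by at most one along every member of~$\FAM$.  These conditions
define a compact set of pairs~$(f,g)$, on which $|\det(f,g)|$ has a
positive maximum.

P\'al's theorem follows as well.  A triangle containing a unit segment
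in every direction has all heights at least one.  If
$\theta \leq \pi/3$ is its smallest angle and $h,h'$ are the heights
onto the two adjacent sides, then its area is
$hh'/(2\sin\theta) \geq 1/\sqrt3$.

Neither bound in Theorem~\ref{thm:replace} can be improved.  Let $P$ be
a convex quadrilateral with a horizontal diagonal, and let $T$
replace~$P$.  Join a copy of this diagonal in~$T$ to a highest and to a
lowest point of~$T$.  Since $T$ also contains a copy of the other
diagonal, the two resulting triangles have total area at least~$|P|$.
Hence $|T| \geq |P|$, and when $P$ is a parallelogram this also reads
$|T| \geq 2|\Delta|$.

\end{document}
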